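\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\Sg}{\mathcal S}

\title{Optimal regularity and compactness for convex conservation laws\\ with spatially rough flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We deal with the scalar conservation law
\begin{equation*}\tag{1}
u_t+f(x,u)_x=0,
\end{equation*}
where $f$ is strictly convex in $u$, with a degeneracy of order at most $d\ge1$ at its minimum point ($d=1$ for uniformly convex fluxes). The dependence on $x$ is only Borel, with $\min_u f(\cdot,u)$ upper semicontinuous. This allows for infinitely many interfaces, carrying critical or non-critical connections. We show that, for bounded initial data, the flux $f(\cdot,u(\cdot,t))$ of the solution has locally bounded variation at every time $t>0$, with a bound that does not depend on the regularity of $f$ in $x$, and that it has no Cantor part outside a countable set of times. When $f$ has bounded variation in $x$, we deduce that $u(\cdot,t)\in BV^{1/(d+1)}_{loc}$, and that the set of attainable profiles has Kolmogorov $\varepsilon$-entropy $O(\varepsilon^{-(d+1)})$. Both exponents are optimal. The proofs rest on an Ole\v{\i}nik-type inequality, which bounds the difference of the fluxes carried by two backward characteristics by the area between them.
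\end{abstract}

\section*{Introduction}

This paper concerns the Cauchy problem
\begin{align}
u_t+f(x,u)_x&=0,\qquad x\in\R,\quad t>0,\label{eq}\\
u|_{t=0}&=\bar u,\qquad x\in\R,\label{datum}
\end{align}
where $\bar u$ is bounded and measurable. The flux is strictly convex in $u$, and it may be discontinuous in $x$ on an infinite, or even dense, set. Such equations describe flows in layered porous media and traffic on heterogeneous roads. We ask how regular the solution is at positive times, and how compact the solution operator is.

If $f$ does not depend on $x$, the answers are known. For a uniformly convex flux, Ole\v{\i}nik's inequality \cite{Ol} gives $u(\cdot,t)\in BV_{loc}$, and Ambrosio and De Lellis \cite{ADL} proved that $u(\cdot,t)\in SBV_{loc}$ outside a countable set of times. Robyr \cite{Ro} extended this to fluxes that are smooth in $x$. Lax proposed to measure the compactness of the solution operator by the Kolmogorov $\varepsilon$-entropy of its image, which turns out to be of order $\varepsilon^{-1}$ \cite{DLG,AGN1}. For a flux like $|u|^{d+1}$, the space $BV$ is replaced by the space $BV^{1/d}$ of functions with finite $d$-variation \cite{BGJ}, and the entropy is of order $\varepsilon^{-d}$ \cite{AGN2}.

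For a flux with a single interface, solutions depend on the choice of a connection $(A,B)$ \cite{AMG,BKT}, and their total variation can blow up \cite{ADGG}. Ghoshal, Junca and Parmar \cite{GJP1} describe the determination of the optimal regularizing effect for discontinuous fluxes as a long-standing open question. They prove fractional $BV$ estimates for one interface, with optimal exponents in some cases, among them the exponent $1/2$ for uniformly convex fluxes (see also \cite{GJP2}). For one interface between uniformly convex fluxes, Ancona and Chiri \cite{AC} derived Ole\v{\i}nik-type inequalities for the attainable profiles. Ancona and Talamini \cite{AT} completed that description and used it to bound the variation of the flux of the solution.

Much less is known for a general flux of bounded variation in $x$. Strong compactness was proved by Panov \cite{Pa}. Quantitative estimates were obtained by Karlsen and Towers \cite{KT} for difference schemes, and by Erceg, Karlsen and Mitrovi\'c \cite{EKM} for quasi-solutions in several dimensions. Fluxes which are H\"older continuous in $x$ can be treated by generalized semiconcavity \cite{CS}, and for fluxes homogeneous in $u$ the scaling argument of B\'enilan and Crandall \cite{BC} bounds $u_t$. To our knowledge, the optimal regularity and the order of the entropy were not known for $BV$ fluxes, even in the uniformly convex case.

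We settle both questions for convex fluxes with a finite order of degeneracy $d$ at the minimum point. Namely:
\begin{itemize}
\item[-] the variation of $f(\cdot,u(\cdot,t))$ on an interval $I$ is at most $C(1+|I|/t)$, where $C$ depends neither on the number of interfaces nor on any regularity of $f$ in $x$, and its derivative has no Cantor part outside countably many times;
\item[-] if $f$ has finite $p$-variation in $x$, then $u(\cdot,t)$ has finite $p(d+1)$-variation, and this exponent is optimal;
\item[-] if just the function $\min_uf(\cdot,u)$ has finite $p$-variation, then the attainable set has entropy $O(\varepsilon^{-p(d+1)})$, and this order is optimal.
\end{itemize}
Thus a heterogeneity of bounded variation raises the exponents of the homogeneous theory from $d$ to $d+1$.

Our starting point is the idea of \cite{AC}: a backward characteristic keeps the same value of the flux when it is refracted by an interface, and the ordering of refracted characteristics is an Ole\v{\i}nik-type inequality. The pointwise inequality found there degenerates at the interface, so it gives no information when interfaces are dense. We integrate the ordering in time instead. We prove that two characteristics $\xi,\eta$ on $[0,t]$, carrying the fluxes $\lambda,\mu$, satisfy
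\begin{equation}\label{area}
|\mu-\lambda|\le \frac{C}{t^2}\int_0^t|\eta(s)-\xi(s)|\,ds .
\end{equation}
This is a relative of Mather's graph theorem for smooth Lagrangians \cite{Ma}. The new feature is that the constant in \eqref{area} is independent of the regularity in $x$.

Section 1 introduces the notion of solution and relates it to the usual ones. The results are stated in Section 2. Section 3 analyzes the characteristics and establishes \eqref{area}. The theorems are proved in Sections 4--6, and Section 7 gives two applications.

\section{Preliminaries and notion of solution}

Let $f:\R\times\R\to\R$ be a Borel function. We assume that, for some constants $a,b,K>0$ and $d\ge1$, the following hold.
\begin{enumerate}
\item[{\bf H1)}] For every $x$, the map $f(x,\cdot)$ is $C^2$ and strictly convex, and
\[a\min\{1,|f_u|^{1-1/d}\}\le f_{uu}\le b.\]
\item[{\bf H2)}] The map $f(x,\cdot)$ attains its minimum $m(x)$ at a point $\theta(x)$, with $|m(x)|,|\theta(x)|\le K$.
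\item[{\bf H3)}] The function $m$ is upper semicontinuous.
\end{enumerate}
For $d=1$, H1) reads $a\le f_{uu}\le b$. The flux is defined at \emph{every} $x$: the value of $m$ at an interface encodes the connection (Remark~\ref{rem-AB}). If $m$ has one-sided limits, H3) only requires $m(x)\ge m(x\pm)$.

Initial data are Borel functions with $|\bar u|\le K$, which is no restriction since $K$ can be enlarged. The letters $C,c$ denote positive constants depending only on $a,b,d,K$, and on the exponent $p$ where one is present. We write $C',c'$ for constants with further dependences.

For $\lambda\ge m(x)$, let $g_-(x,\lambda)\le\theta(x)\le g_+(x,\lambda)$ be the roots of $f(x,u)=\lambda$. Set
\[
v_\pm(x,\lambda)\doteq|f_u(x,g_\pm(x,\lambda))|,\qquad \gamma\doteq1+1/d,\qquad
\bar\lambda\doteq K+2bK^2,\qquad V\doteq1+\sqrt{2b(\bar\lambda+K)}.
\]
Note that $f(x,u)\le\bar\lambda$ for $|u|\le K$. Since $\partial_\lambda v_\pm=f_{uu}/v_\pm$ and $v_\pm(x,m(x))=0$, hypothesis H1) gives, with $\kappa\doteq a/V$,
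\begin{equation}\label{speed}
v_\pm(x,\mu)\le V,\qquad v_\pm(x,\mu)^\gamma\ge v_\pm(x,\lambda)^\gamma+\kappa(\mu-\lambda)
\qquad\text{if } m(x)\le\lambda\le\mu\le\bar\lambda .
\end{equation}
By H1) there is $M\ge K$, depending only on $a,b,d,K$, such that $|f_u(x,u)|\le V$ implies $|u|\le M$. On $[-M,M]\setminus\{\theta(x)\}$ the $u$-derivative of $\sgn(f_u)|f_u|^{1/d}$ is at least $c$. Hence $|f_u(x,u)-f_u(x,u')|\ge c|u-u'|^d$ on $[-M,M]$. We shall use Temple's singular map \cite{Te},
\[\psi(x,u)\doteq\sgn(u-\theta(x))\,\big(f(x,u)-m(x)\big).\]
Integrating the last inequality we find, for $u,u'\in[-M,M]$,
\begin{align}
c|u-u'|^{d+1}&\le f(x,u)-f(x,u')-f_u(x,u')(u-u'),\label{conv}\\
c|u-u'|^{d+1}&\le|\psi(x,u)-\psi(x,u')|.\label{psi}
\end{align}

The Lagrangian $L(x,v)\doteq\max_u\{uv-f(x,u)\}$ is convex and $C^1$ in $v$, and
\[
cv^2-C\le L(x,v)\le C(1+v^2),\qquad |L_v(x,v)|\le C(1+|v|),\qquad L(x,0)=-m(x).
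\]
For an absolutely continuous curve $\xi$ on a compact interval we write $\J(\xi)\doteq\int L(\xi,\dot\xi)\,ds$.

\begin{defn}{\bf (Solution and Characteristics)}
Let $U(x,0)\doteq\int_0^x\bar u$ and, for $t>0$,
\begin{equation}\label{lax}
U(x,t)\doteq\inf\big\{U(\xi(0),0)+\J(\xi):\ \xi:[0,t]\to\R\text{ absolutely continuous},\ \xi(t)=x\big\}.
\end{equation}
The \emph{solution} of \eqref{eq}--\eqref{datum} is $u(\cdot,t)=\Sg_t\bar u\doteq U_x(\cdot,t)$. A minimizer in \eqref{lax} is a \emph{characteristic} ending at $(x,t)$.
\end{defn}

For smooth $f$, this is the classical Lax--Ole\v{\i}nik formula. Formulas of this type are used for discontinuous data in \cite{AG,DF,CaSi,IM}.

\begin{defn}{\bf (Steady State)}
A \emph{steady state of level $\lambda$} on an open interval $I$ is a function $k$ such that $f(x,k(x))=\lambda$ for all $x\in I$, and $k-\theta$ has constant sign on each connected component of the open set $I\cap\{m<\lambda\}$.
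\end{defn}

The next theorem, proved in Section 4, shows that \eqref{lax} produces the expected entropy solutions.

\begin{thm}\label{T0}{\bf (Semigroup of Solutions)}
Assume H1)--H3). Then $(\Sg_t)_{t\ge0}$ is a semigroup on ${\bf L}^\infty(\R)$, and $u(\cdot,t)=\Sg_t\bar u$ has the following properties.
\begin{itemize}
\item[(i)] $|u|\le M$, $u\in C([0,\infty);{\bf L}^1_{loc}(\R))$, and $u$ solves \eqref{eq} in the sense of distributions.
\item[(ii)] $\Sg_t$ preserves order, and for $|\bar u|,|\bar w|\le K$ one has
$\|\Sg_t\bar u-\Sg_t\bar w\|_{{\bf L}^1(\alpha,\beta)}\le\|\bar u-\bar w\|_{{\bf L}^1(\alpha-Vt,\beta+Vt)}$.
\item[(iii)] Steady states on $\R$ are fixed by $\Sg_t$. If $k$ is a steady state of level $\lambda$ on $I$, then
\begin{equation}\label{entropy}
|u-k|_t+\big[\sgn(u-k)\,(f(x,u)-\lambda)\big]_x\le0\qquad\text{in }\mathcal D'(I\times(0,\infty)).
\end{equation}
\end{itemize}
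\end{thm}

\begin{rem}\label{rem-AB}
Let $f=f_l$ for $x<0$ and $f=f_r$ for $x>0$. Let $(A,B)$ be a connection, that is, $f_l(A)=f_r(B)$ and $f_l'(A)\le0\le f_r'(B)$. Put $f(0,\cdot)\doteq f_l-\min f_l+f_l(A)$, so that H3) holds. Every constant is a steady state on each half-line. The function equal to $A$, $\theta(0)$, $B$ for $x<0$, $x=0$, $x>0$ is a steady state on $\R$. So \eqref{entropy} contains the inequalities that define the unique $AB$-entropy solution \cite{BKT,AC}. The same applies to any finite number of interfaces. When $m$ is constant, \eqref{entropy} gives the adapted entropy inequalities of Audusse and Perthame \cite{AP}.
\end{rem}

\begin{rem}
Characteristics have speed at most $V$ (Proposition~\ref{P1}). Hence, for two fluxes and the same datum, $|U-\widetilde U|\le t\sup_{\R\times[-M,M]}|f-\tilde f|$. In particular, when $f$ is a uniform limit of fluxes with finitely many interfaces, as it is if it has bounded variation in $x$, our solution is the weak$^*$ limit of their $AB$-entropy solutions. The proofs also give $f(x,u(x,t))\le\sup_z f(z,\bar u(z))$, so the behaviour of $f$ for large $|u|$ is immaterial.
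\end{rem}

\section{Statement of the results}

For $p\ge1$ and a function $w$ on an interval $I$, let
\[
\Var_p(w;I)\doteq\sup\Big\{\sum_i|w(x_{i+1})-w(x_i)|^p:\ x_0<\dots<x_n\text{ in }I\Big\}.
\]
The space $BV^{1/p}(I)$ consists of the functions for which this is finite. For a function defined only almost everywhere we allow a null set of points to be discarded. No point is discarded for $m$ and $f$. We define $\Var_p(f;I)$ by regarding $x\mapsto f(x,\cdot)$ as a map into $C([-M,M])$. Then $\Var_p(m;I)\le\Var_p(f;I)$.

Throughout this section H1)--H3) hold, $u(\cdot,t)=\Sg_t\bar u$ with $|\bar u|\le K$, and $I$ is a compact interval. The first two theorems require nothing else of $f$.

\begin{thm}\label{T1}
For all $0<t<t'$,
\begin{equation}\label{BV}
\Var_1\big(f(\cdot,u(\cdot,t));I\big)\le C\Big(1+\frac{|I|}t\Big),\qquad
\|u(\cdot,t')-u(\cdot,t)\|_{{\bf L}^1(I)}\le C\Big(1+\frac{|I|}t\Big)(t'-t).
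\end{equation}
\end{thm}

\begin{thm}\label{T2}
For all but countably many $t>0$ one has $f(\cdot,u(\cdot,t))\in SBV_{loc}(\R)$.
\end{thm}

The optimality of the next two results is seen already in a simple class. Let $F(u)=|u|^{d+1}$ for $|u|\le1$, extended as a $C^2$ function with constant second derivative for $|u|\ge1$. We call a \emph{model flux} any $f(x,u)=F(u)+m(x)$ with $|m|\le1$ and $|m(x)-m(y)|\le|x-y|^{1/p}$. It satisfies H1)--H3) with $a=K=1$ and $b=d(d+1)$, and $\Var_p(f;[0,1])\le1$.

\begin{thm}\label{T3}
Let $p\ge1$ and $r\doteq p(d+1)$. For every $t>0$,
\begin{equation}\label{frac}
\Var_r(u(\cdot,t);I)\le C\Big[\Big(1+\frac{|I|}{t}\Big)^p+\Var_p(f;I)\Big].
\end{equation}
There are a model flux and a solution such that $\Var_{r'}(u(\cdot,t);[0,1])=\infty$ for all $t\ge0$ and all $1\le r'<r$.
\end{thm}

Given $T>0$, consider the attainable set
\[\mathcal A(T)\doteq\big\{(\Sg_T\bar u)|_I:\ |\bar u|\le K\big\}\subset{\bf L}^1(I).\]
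Its entropy $H_\varepsilon(\mathcal A(T))$ is the logarithm of the least number of sets of diameter at most $2\varepsilon$ that cover it.

\begin{thm}\label{T4}
Let $p\ge1$ and $r\doteq p(d+1)$.
\begin{itemize}
\item[(i)] $\Sg_T$ maps weakly$^*$ convergent sequences to sequences converging in ${\bf L}^1_{loc}(\R)$, and $\mathcal A(T)$ is compact.
\item[(ii)] If $\Var_p(m;I)\le B$, then $H_\varepsilon(\mathcal A(T))\le C'\varepsilon^{-r}$ for $0<\varepsilon\le1$, where $C'$ depends only on $a,b,d,K,p,B,|I|,T$.
\item[(iii)] Let $I=[0,1]$ and $K=1$. For each small $\varepsilon$ there is a model flux such that $H_\varepsilon(\mathcal A(T))\ge c\,\varepsilon^{-r}$ for all $T$. There is also a single model flux such that $H_\varepsilon(\mathcal A(T))\ge c\,\varepsilon^{-r}|\log\varepsilon|^{-2r-2}$ for all $T$ and all small $\varepsilon$.
\end{itemize}
\end{thm}

\begin{rem}
For a uniformly convex flux of bounded variation in $x$ we obtain $u(\cdot,t)\in BV^{1/2}_{loc}$. This is the exponent found in \cite{GJP1} for one interface, so no regularity is lost by crossing infinitely many of them. On the other hand, the entropy bound $\varepsilon^{-1}$ of \cite{DLG} fails already for fluxes that are Lipschitz in $x$, and the correct exponent is $2$.
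\end{rem}

\section{Structure of the characteristics and an area lemma}

Along an absolutely continuous curve $\xi$, put $P\doteq L_v(\xi,\dot\xi)$, so that $\dot\xi=f_u(\xi,P)$. We say that $\xi$ has \emph{level} $\lambda$ if $f(\xi,P)=\lambda$ a.e. In this case, almost everywhere and with the sign of $\dot\xi$,
\begin{equation}\label{level}
P=g_\pm(\xi,\lambda),\qquad \dot\xi=\pm v_\pm(\xi,\lambda),\qquad L(\xi,\dot\xi)=P\dot\xi-\lambda .
\end{equation}
Let $\xi$ have level $\lambda$ and duration $\ell$. For $|h|\le\ell/2$, let $\xi_h$ be its affine reparametrization with duration $\ell+h$. Then $\J(\xi_h)=\int\rho\,L(\xi,\dot\xi/\rho)\,ds$ with $\rho=1+h/\ell$. The first $\rho$-derivative of the integrand at $\rho=1$ is $-\lambda$. The second vanishes if $\dot\xi=0$. Otherwise it equals $f_u^2/(\rho f_{uu})$, evaluated where $f_u=\dot\xi/\rho$, and this is bounded by H1). Therefore
\begin{equation}\label{resc}
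\J(\xi_h)\le\J(\xi)-\lambda h+Ch^2/\ell
\end{equation}
if $\lambda\le\bar\lambda$. For larger $\lambda$ the same holds with a constant depending on $\lambda$.

By \eqref{lax}, every curve $\xi$ on $[s,t]$ satisfies $U(\xi(t),t)-U(\xi(s),s)\le\J(\xi)$, with equality on arcs of characteristics. So the restriction of a characteristic to $[0,s]$ is a characteristic, and it may be replaced by any other characteristic with the same endpoint. The next facts are essentially known \cite{AAB,DF}; we include the proof to keep track of the constants.

\begin{prop}\label{P1}
The function $U$ is Lipschitz with constant $C$. Every $(x,t)$ with $t>0$ is the endpoint of a characteristic. Every such characteristic $\xi$ has a level $\lambda$, with $m(\xi(s))\le\lambda\le\bar\lambda$ for all $s\in[0,t]$. Moreover $|\dot\xi|\le V$, $|P|\le M$, and
\begin{equation}\label{semi}
U(x,t+h)\le U(x,t)-\lambda h+Ch^2/t\qquad\text{for }|h|\le t/2.
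\end{equation}
If two characteristics meet at a time $s>0$, and one of them continues after $s$, they have the same level.
\end{prop}

\begin{proof}
{\bf 1.} We use a theorem of De Giorgi, Buttazzo and Dal Maso \cite{DBD}. If $L\ge0$ is measurable in $x$ and convex in $v$, $L(\cdot,0)$ is lower semicontinuous, and $\limsup_{v\to0}(L(\cdot,0)-L(\cdot,v))^+/|v|$ is locally integrable, then $\J$ is lower semicontinuous on $W^{1,1}$ for the ${\bf L}^1$ convergence. By H3), this applies to our $L$ after adding a constant. Minimizing sequences are bounded in $W^{1,2}$, so minimizers exist.

{\bf 2.} Let $\xi$ be a minimizer, let $\varphi$ be bounded with zero mean, and set $\rho=1+\epsilon\varphi$. The change of time with derivative $\rho$ gives a competitor of action $\int\rho L(\xi,\dot\xi/\rho)\,ds$. Differentiating at $\epsilon=0$ we get $\int\varphi f(\xi,P)\,ds=0$. Hence $\xi$ has a level $\lambda$, and \eqref{resc} gives \eqref{semi}, for the moment with a constant depending on $\lambda$. Next, run $\xi$ in time $t-h$ and insert a stop of duration $h>0$ at a point $z$ of its range. The action increases by at most $(\lambda-m(z))h+O(h^2)$. Thus $m(z)\le\lambda$.

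{\bf 3.} Along any curve $L(\xi,\dot\xi)\ge\bar u(\xi)\dot\xi-\bar\lambda$. Using this on $[0,h]$ we obtain
\[U(x,t+h)\ge U(x,t)-\bar\lambda h\qquad\text{for } t,h\ge0.\]
Comparison with \eqref{semi} gives $\lambda\le\bar\lambda$, and hence the bounds on $\dot\xi$ and $P$. Straight lines give $U(x',t+h)\le U(x,t)+Ch$ for $|x'-x|\le h$. The last two inequalities yield the Lipschitz bound. For the final statement, concatenate the two curves at time $s$: the result is a characteristic, so it has a single level.
\end{proof}

Characteristics can stop, and they can be reflected by the medium. The next result shows that they cannot oscillate.

\begin{prop}\label{P2}
Let $\xi:[0,t]\to\R$ be a characteristic of level $\lambda$.
\begin{itemize}
\item[(i)] If $m(\xi(s))<\lambda$, then on a neighbourhood of $s$ in $[0,t]$ the curve $\xi$ is strictly monotone and $|\dot\xi|$ is bounded away from zero.
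\item[(ii)] $[0,t]$ is the union of at most three intervals on each of which $\xi$ is monotone.
\end{itemize}
\end{prop}

\begin{proof}
{\bf 1.} Remove from $[0,t]$ a finite union $E$ of intervals, of total length $\tau\le t/3$. Suppose that the remaining arcs of $\xi$ can be rearranged into a continuous curve $\zeta$ from $\xi(0)$ to $\xi(t)$. Then $\zeta$ has level $\lambda$, and $\J(\xi)\le\J(\zeta_\tau)$ by minimality. By \eqref{level} and \eqref{resc}, this gives $\int_EP\dot\xi\,ds\le C\tau^2/t$. We have $\int_E\theta(\xi)\dot\xi\,ds=0$, because $\xi$ and $\zeta$ have the same endpoints. By convexity, $(P-\theta(\xi))\dot\xi\ge\lambda-m(\xi)$. Hence
\begin{equation}\label{cut}
\int_E\big(\lambda-m(\xi(s))\big)\,ds\le C\tau^2/t .
\end{equation}

{\bf 2.} If $m(\xi(s))<\lambda$, then $\lambda-m(\xi)\ge c'>0$ near $s$, by H3). If $\xi$ took the same value at two times close to $s$, removing the loop between them would contradict \eqref{cut}. So $\xi$ is injective near $s$. The lower bound on $|\dot\xi|$ follows from \eqref{speed}. This proves (i).

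{\bf 3.} We claim that $\xi$ cannot cross a nonempty open interval $J$ three times. Suppose that $s_0<s_1<s_2<s_3$, with $\xi(s_0),\xi(s_2)\le\inf J$ and $\xi(s_1),\xi(s_3)\ge\sup J$; the opposite pattern is symmetric. For $z\in J$ and $i=1,2,3$, let $T_i(z)$ be the first time in $[s_{i-1},s_i]$ at which $\xi=z$. The functions $T_i$ are monotone. Since $\dot\xi=0$ a.e. where $m(\xi)=\lambda$, we have $m<\lambda$ a.e. on $J$. Choose a Lebesgue point $z\in J$ of $m$, with $m(z)<\lambda$, at which $T_2$ and $T_3$ are differentiable. For small $h>0$, remove
\[E=[T_2(z+h),T_2(z)]\cup[T_3(z),T_3(z+h)],\]
and move the loop $\xi|_{[T_2(z),T_3(z)]}$ to the time $T_1(z)$. The resulting curve is continuous, and $\tau=O(h)$. The left side of \eqref{cut} is at least $V^{-1}\int_z^{z+h}(\lambda-m)\ge c'h$. This is a contradiction for small $h$.

{\bf 4.} Let $\xi$ be nonconstant, with a global maximum at $s_1$ and a global minimum at $s_2$, and say $s_1<s_2$. A decrease within $[0,s_1]$ or $[s_2,t]$, or an increase within $[s_1,s_2]$, would span an interval that $\xi$ crosses three times. This proves (ii).
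\end{proof}

\begin{lem}\label{L}
Any two characteristics $\xi,\eta:[0,t]\to\R$, of levels $\lambda,\mu$, satisfy \eqref{area}.
\end{lem}

\begin{proof}
{\bf 1.} Assume $\mu>\lambda$. By Proposition~\ref{P1} the curves do not meet in $(0,t)$, so they are ordered. By Proposition~\ref{P2}, both are monotone on some interval of length $T\doteq t/5$. We relabel it as $[0,T]$ and set $D\doteq\int_0^T|\eta-\xi|\,ds$. It suffices to prove that $\mu-\lambda\le CD/T^2$.

For $0\le s_1<s_2\le T$, \eqref{level} gives
\[\big|U(\xi(s_2),s_2)-U(\xi(s_1),s_1)+\lambda(s_2-s_1)\big|\le M|\xi(s_2)-\xi(s_1)|,\]
and likewise for $\eta$. Since $U$ is Lipschitz, we deduce
\begin{equation}\label{slow}
(\mu-\lambda)(s_2-s_1)\le C\big(|\xi(s_2)-\xi(s_1)|+|\eta-\xi|(s_1)+|\eta-\xi|(s_2)\big).
\end{equation}
Apart from \eqref{slow}, we shall only use the speeds of the two curves, the inequality \eqref{speed}, and the bound $m\le\lambda$ on the range of $\xi$. These facts are preserved, up to exchanging $v_+$ and $v_-$, by the maps $x\mapsto-x$ and $(x,s)\mapsto(-x,T-s)$. We may therefore assume that $\xi$ is nondecreasing and $\eta\ge\xi$.

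{\bf 2.} Set $\bar x\doteq\xi(T)$, $X(s)\doteq\bar x-\xi(s)$ and $\delta\doteq\kappa(\mu-\lambda)$. We claim that
\begin{equation}\label{swept}
D\ge\frac14\int_0^TX(s)\,\min\big\{1,\ \delta\,\dot\xi(s)^{-\gamma}\big\}\,ds .
\end{equation}
Since $\eta-\xi\ge\min\{\eta,\bar x\}-\xi$, we have
\[D\ge\int_0^TX\,ds-\int_0^T(\bar x-\eta)^+\,ds .\]
If $\eta$ is nonincreasing, then $\eta\ge\eta(T)\ge\bar x$, and \eqref{swept} follows. Let $\eta$ be nondecreasing. As long as $\eta<\bar x$, it lies in the range of $\xi$, where $m\le\lambda<\mu$. There $\dot\eta=v_+(\eta,\mu)>0$. Changing variables first along $\eta$ and then along $\xi$, and using \eqref{speed}, we find
\[
\int_0^T(\bar x-\eta)^+ds\le\int_{\xi(0)}^{\bar x}\frac{\bar x-z}{v_+(z,\mu)}\,dz
=\int_0^T\frac{X\,\dot\xi}{v_+(\xi,\mu)}\,ds\le\int_0^T\frac{X\,\dot\xi}{(\dot\xi^\gamma+\delta)^{1/\gamma}}\,ds .
\]
This gives \eqref{swept} because, for $v\ge0$ and $y=\delta/(v^\gamma+\delta)$,
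\[1-\frac{v}{(v^\gamma+\delta)^{1/\gamma}}=1-(1-y)^{1/\gamma}\ge\frac y2\ge\frac14\min\{1,\delta v^{-\gamma}\}.\]

{\bf 3.} Let $E\doteq\{s\in[0,T/2]:\dot\xi(s)^\gamma>\delta\}$. There are two cases.

\noindent{\bf Case 1.} $|E|\ge T/4$. We have $X>0$ a.e. on $E$. Since $\dot\xi=-\dot X$ and $\gamma>1$,
\[\int_E\dot\xi X^{-1/\gamma}ds\le(d+1)X(0)^{1-1/\gamma}\le CT^{1-1/\gamma}.\]
H\"older's inequality and \eqref{swept} then give
\[
\Big(\frac T4\Big)^{1+\gamma}\le\Big(\int_EX\dot\xi^{-\gamma}ds\Big)\Big(\int_E\dot\xi X^{-1/\gamma}ds\Big)^{\gamma}\le\frac{CD}{\delta}\,T^{\gamma-1}.
\]
Thus $\delta\le CD/T^2$.

\noindent{\bf Case 2.} $|E|<T/4$. Restricting \eqref{swept} to $[0,T/2]\setminus E$, we get $X(T/2)\le16D/T$. Choose $s_1\in[T/2,5T/8]$ and $s_2\in[7T/8,T]$ at which $\eta-\xi\le8D/T$. Since $\xi(s_2)-\xi(s_1)\le X(T/2)$, inequality \eqref{slow} gives $(\mu-\lambda)T/4\le CD/T$.
\end{proof}

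\section{Proof of Theorems \ref{T1} and \ref{T0}}

For each $(x,t)$ with $t>0$, choose a characteristic ending at $(x,t)$, and call $q(x,t)$ its level.

\smallskip\noindent{\bf Step 1.} \emph{Variation of $q$.}
Fix $t>0$ and $x_0<\dots<x_n$ in $I$, and let $\xi_i$ be the chosen characteristics. For $i=1,\dots,n$ in turn, if $\xi_i$ meets $\xi_{i-1}$, replace it by $\xi_{i-1}$ up to the last meeting time. This does not change its level, and in the end $\xi_0\le\dots\le\xi_n$. By Lemma~\ref{L},
\begin{equation}\label{BVq}
\sum_i|q(x_{i+1},t)-q(x_i,t)|\le\frac C{t^2}\int_0^t(\xi_n-\xi_0)\,ds\le\frac{C(|I|+2Vt)}{t}.
\end{equation}
This holds for every choice of $q$. Any mixture of two choices is again a choice, so all choices have the same one-sided limits in $x$. Each is continuous outside a countable set. Hence, for all but countably many $x$, all characteristics ending at $(x,t)$ have the same level.

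\smallskip\noindent{\bf Step 2.} \emph{Identification of $q$ with the flux.}
Let the level $\lambda$ at $(x,t)$ be unique, and let $(x_n,t_n)\to(x,t)$. Along a subsequence, the characteristics ending at $(x_n,t_n)$ converge uniformly on compact subsets of $[0,t)$. By lower semicontinuity the limit is a characteristic ending at $(x,t)$. Lemma~\ref{L}, applied on $[0,t/2]$, shows that the levels converge. So $q$ is continuous at $(x,t)$. By \eqref{semi}, $U_t=-q$ wherever $U_t$ exists, and therefore
\[U(x',t')-U(x',t)=-\lambda(t'-t)+o(|t'-t|)\qquad\text{as }(x',t')\to(x,t).\]

Assume in addition that $u\doteq U_x(x,t)$ exists, and that $z\mapsto f(z,\cdot)$ is approximately continuous at $x$ for the locally uniform convergence. For fixed $t$, these conditions hold for a.e. $x$. Then $U$ is differentiable at $(x,t)$, with gradient $(u,-\lambda)$. Testing with straight lines gives $uv-\lambda\le L(x,v)$ for all $v$, that is, $f(x,u)\le\lambda$.

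If $\lambda=m(x)$, equality follows. If $\lambda>m(x)$, Proposition~\ref{P2}(i) applies near time $t$ to a characteristic $\xi$ ending at $(x,t)$. For $s$ close to $t$ we have $t-s=O(|x-\xi(s)|)$ and, for one of the two signs,
\begin{equation}\label{arc}
U(x,t)-U(\xi(s),s)=\int_{\xi(s)}^xg_\pm(z,\lambda)\,dz-\lambda(t-s).
\end{equation}
The function $g_\pm(\cdot,\lambda)$ is approximately continuous at $x$. Letting $s\to t$, we get $u=g_\pm(x,\lambda)$. We have proved that, for every $t>0$,
\begin{equation}\label{ident}
f(x,u(x,t))=q(x,t)=-U_t(x,t)\qquad\text{for a.e. }x .
\end{equation}
Thus $|u|\le M$, $u$ is a distributional solution, and \eqref{BVq} is the first estimate in \eqref{BV}. The second follows by taking the variation in $x$ of $U(x,t')-U(x,t)=-\int_t^{t'}q(x,s)\,ds$. This proves Theorem~\ref{T1}.

\smallskip\noindent{\bf Step 3.} \emph{Contraction.}
The semigroup property follows from \eqref{lax}. Let $U,W$ correspond to $\bar u,\bar w$, let $Z\doteq U-W$, and let $\sigma\in\R$. The function $Z$ is nondecreasing along the characteristics of $U$, and nonincreasing along those of $W$. Take ordered points of $[\alpha,\beta]$ at which $Z(\cdot,t)-\sigma$ has alternating signs. Trace backward a characteristic of $U$ from each point where $Z<\sigma$, and one of $W$ from each point where $Z>\sigma$. The signs persist along these curves, so neighbouring curves never meet. Hence the same sequence of signs occurs for $Z(\cdot,0)-\sigma$ in $[\alpha-Vt,\beta+Vt]$.

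It follows that monotonicity of $Z$ in $x$ is preserved. Integrating the number of sign changes in $\sigma$, we get the inequality in Theorem~\ref{T0}(ii) by the coarea formula.

\smallskip\noindent{\bf Step 4.} \emph{Continuity at $t=0$.}
Let $x$ be a point of approximate continuity of $z\mapsto f(z,\bar u(z))$, and let $\lambda>f(x,\bar u(x))$. Put $\tilde u(z)\doteq\bar u(z)$ if $f(z,\bar u(z))\le\lambda$, and $\tilde u(z)\doteq\theta(z)$ otherwise. By H3), $L(z,v)\ge\tilde u(z)v-\lambda$ for all $z$ near $x$. For small $t$ this gives
\[U(x,t)-U(x,0)\ge-\lambda t-\int_{x-Vt}^{x+Vt}|\bar u-\tilde u|\,dz=-\lambda t-o(t).\]
By \eqref{ident} and Fatou's lemma, for every bounded interval $J$,
\[\limsup_{t\to0}\frac1t\int_0^t\!\!\int_Jf(x,u)\,dx\,ds\le\int_Jf(x,\bar u)\,dx .\]
Set $\omega_J(s)\doteq\|u(\cdot,s)-\bar u\|_{{\bf L}^1(J)}$. Since $u(\cdot,s)\to\bar u$ weakly$^*$, \eqref{conv} shows that $t^{-1}\int_0^t\omega_J\to0$. By Step 3, $\omega_J(t)\le\omega_J(s)+\omega_{J'}(t-s)$ for $0<s<t\le1$ and a larger interval $J'$. Averaging in $s$ gives $\omega_J(t)\to0$. Together with \eqref{BV}, this proves Theorem~\ref{T0}(i).

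\smallskip\noindent{\bf Step 5.} \emph{Entropy inequalities.}
Let $k$ be a steady state of level $\lambda$ on $I$. Extend it by zero, enlarge $K$ if necessary, and let $W$ be the function \eqref{lax} with datum $k$. Suppose that $[x-Vt,x+Vt]\subset I$. Since $L(z,v)\ge k(z)v-\lambda$ on $I$, we have $W(x,t)\ge W(x,0)-\lambda t$.

Equality is attained. If $m(x)=\lambda$, take the constant curve. Otherwise $k=g_\pm(\cdot,\lambda)$, with a fixed sign, on the component of $I\cap\{m<\lambda\}$ containing $x$. Move backward in time from $x$ according to $\dot\xi=\pm v_\pm(\xi,\lambda)$, and stop if an endpoint of the component is reached. Along this curve $L=k\dot\xi-\lambda$. Thus $\Sg_tk=k$ on every compact subset of $I$ for small $t$, and everywhere for all $t$ if $I=\R$.

We conclude as in \cite{CM}. Let $0\le\varphi\in C^\infty_c(I)$, and put $w(t)\doteq\max\{u(\cdot,t),k\}$. For small $h>0$, order preservation gives $w(t+h)\le\Sg_hw(t)$ on the support of $\varphi$. Hence
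\[\int\varphi\,\big(w(t+h)-w(t)\big)dx\le\int_0^h\!\!\int\varphi'f\big(x,\Sg_sw(t)\big)\,dx\,ds .\]
By Step 4, the upper right derivative of the continuous function $t\mapsto\int\varphi\,w(t)\,dx$ is at most $\int\varphi'f(x,w(t))\,dx$, which is continuous in $t$. So $w_t+f(x,w)_x\le0$. The opposite inequality holds for $\min\{u,k\}$, and the difference of the two is \eqref{entropy}.\qed

\section{Proof of Theorem \ref{T2}}

As in \cite{ADL}, we show that a Cantor part at time $t$ forces many characteristics to undergo at time $t$ an event that each can undergo only finitely often. Here the event is either the end of the characteristic or a reflection, and families of characteristics are measured by their levels.

\smallskip\noindent{\bf Step 1.} \emph{A null set of levels.}
Let $\mathcal N$ consist of the values of $m$ at its points of local maximum, and of the levels of the characteristics that are constant on some time interval. Values of the first kind are countably many, since each is the maximum of $m$ on an interval with rational endpoints.

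For the second kind, fix rationals $0<s_1<s_2$. Let $Y$ be the set of $x$ such that some characteristic equals $x$ on $[s_1,s_2]$. Its level is $m(x)$, and
\[U(x,s_2)-U(x,s_1)=-m(x)(s_2-s_1)\qquad\text{for }x\in Y.\]
By \eqref{ident}, $u(x,s_1)=u(x,s_2)=\theta(x)$ for a.e. $x\in Y$. So the left side is a Lipschitz function of $x$ whose derivative vanishes a.e. on $Y$, and $m(Y)$ is a null set. Thus $|\mathcal N|=0$.

\smallskip\noindent{\bf Step 2.} \emph{Forward uniqueness.}
Let $\xi$ be a characteristic of level $\lambda\notin\mathcal N$. It is strictly monotone on each of at most three intervals. At an interior time $s$, it changes direction if and only if $m(\xi(s))=\lambda$. One implication is Proposition~\ref{P2}(i). Conversely, if there is no change of direction, then $m\le\lambda$ on a neighbourhood of $\xi(s)$, and $m(\xi(s))=\lambda$ would give $\lambda\in\mathcal N$.

In particular $\dot\xi\ne0$ a.e., and the time spent on a monotone arc is $\int dz/v_\pm(z,\lambda)$. Therefore two characteristics of level $\lambda$ that agree on $[0,s]$, with $s>0$, agree as long as both are defined: from any time up to which they agree, they leave in the same direction and with the same travel times.

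\smallskip\noindent{\bf Step 3.} \emph{Regular points.}
Call $(x,t)$ \emph{regular} if $x=\xi(t)$ for some characteristic $\xi:[0,t']\to\R$ with $t'>t$ and level $\lambda>m(x)$. Then $q(x,t)=\lambda$ by Proposition~\ref{P1}. We claim that
\begin{equation}\label{lip}
|q(x',t)-q(x,t)|=O(|x'-x|)\qquad\text{as }x'\to x .
\end{equation}
By Proposition~\ref{P2}(i), each $x'\neq x$ near $x$ equals $\xi(s)$ for a time $s$ with $e\doteq|s-t|=O(|x'-x|)$. Applying \eqref{resc} to $\xi|_{[s,t']}$, run from time $s+h$ to time $t'$, we get
\[U(x',s+h)\ge U(x',s)-\lambda h-Ch^2/(t'-s).\]
Together with \eqref{semi}, this gives $U(x',s+h)=U(x',s)-\lambda h+O(h^2)$, uniformly for $s$ near $t$. Hence
\[U(x',t\pm e)-U(x',t)=\mp\lambda e+O(e^2).\]
By \eqref{semi} at $(x',t)$, the left side is at most $\mp q(x',t)e+Ce^2/t$. So $q(x',t)-\lambda=O(e)$, which is \eqref{lip}.

\smallskip\noindent{\bf Step 4.} \emph{Counting the other points.}
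Fix $s,R>0$. For $\lambda\notin\mathcal N$, let $\mathcal T(\lambda)$ be the set of times $t>s$ for which there is a characteristic $\xi:[0,t]\to\R$ of level $\lambda$, with $|\xi(s)|\le R$, whose endpoint is not regular. By Proposition~\ref{P1}, $q(\xi(s),s)=\lambda$.

Consider the characteristics that pass through a given point at time $s$. We may give them all the same past, and then by Step 2 they are restrictions of one another. At most one of them cannot be extended. If one can be extended and its endpoint is not regular, then the extension changes direction there, and this happens at most twice. Therefore
\[\#\mathcal T(\lambda)\le3\,\#\{x\in[-R,R]:\ q(x,s)=\lambda\}.\]
By \eqref{BVq} and Banach's indicatrix inequality, the right side is finite for a.e. $\lambda$.

\smallskip\noindent{\bf Step 5.} \emph{Conclusion.}
We use two facts on a $BV$ function $w$ of one variable \cite{AFP}. The Cantor part $|D^cw|$ is concentrated on continuity points at which the difference quotients of $w$ are unbounded. It gives no mass to $w^{-1}(N)$ if $|N|=0$.

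Suppose that $D^cq(\cdot,t)\ne0$. By the first fact and \eqref{lip}, it charges a compact set $E_t$ of continuity points $x$ such that $(x,t)$ is not regular. By the second, the compact set $B_t\doteq q(E_t,t)\subset[-K,\bar\lambda]$ has positive measure.

Assume that this happens for uncountably many $t$. Then there are an integer $n$ and distinct times $t_k\in(1/n,n)$, $k\in\mathbb N$, with $E_{t_k}\subset[-n,n]$ and $|B_{t_k}|\ge1/n$. The levels that belong to infinitely many $B_{t_k}$ form a set of measure at least $1/n$. For each such $\lambda\notin\mathcal N$, the set $\mathcal T(\lambda)$ defined with $s=1/n$ and $R=n+Vn$ is infinite. This contradicts Step 4. By \eqref{ident}, the theorem follows.\qed

\section{Proof of Theorems \ref{T3} and \ref{T4}}

Fix $t>0$, and put
\[\varrho(x)\doteq q(x,t)-m(x)\in[0,C],\qquad \Psi(x)\doteq\psi(x,u(x,t)),\qquad Z(x)\doteq U(x,t)-\int_0^x\theta .\]
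On a set $G$ of full measure, $Z'=u-\theta$ exists and $\Psi=\sgn(Z')\,\varrho$.

\smallskip\noindent{\bf Step 1.} \emph{Changes of sign.}
We claim that if $x'<x''$ belong to $G$ and $\Psi(x')<0<\Psi(x'')$, then $\varrho$ vanishes somewhere in $(x',x'')$. Indeed, $Z$ attains its minimum over $[x',x'']$ at an interior point $x$. Suppose that $\lambda\doteq q(x,t)>m(x)$. Let $\xi$ be the corresponding characteristic, and let $y=\xi(s)$ with $s$ close to $t$. Combining \eqref{arc} with \eqref{semi} at $(y,s)$, we get
\[Z(y)-Z(x)\le-\Big|\int_y^x\big(g_\pm(z,\lambda)-\theta(z)\big)dz\Big|+O(|x-y|^2).\]
Near $x$ the integrand has constant sign and is bounded away from zero. So $Z(y)<Z(x)$, a contradiction. The claim follows, and it implies
\begin{equation}\label{zero}
\varrho(x')^p+\varrho(x'')^p\le\Var_p(\varrho;[x',x'']),
\end{equation}
where the variation is taken over all points.

\smallskip\noindent{\bf Step 2.} \emph{Variation of $\Psi$.}
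Let $x_0<\dots<x_n$ in $G\cap I$. If $\Psi(x_i)\Psi(x_{i+1})\ge0$, the increments of $\Psi$ and $\varrho$ have the same modulus. Otherwise
\[|\Psi(x_{i+1})-\Psi(x_i)|^p\le2^{p-1}\big(\varrho(x_i)^p+\varrho(x_{i+1})^p\big).\]
For the pairs with signs $(-,+)$ we apply \eqref{zero} on $[x_i,x_{i+1}]$. If $(x_i,x_{i+1})$ and $(x_j,x_{j+1})$ are successive pairs with signs $(+,-)$, we apply it on $[x_{i+1},x_j]$. Only two values of $\varrho$ are left over. Since $\Var_p$ is superadditive in the interval, \eqref{BVq} yields
\begin{equation}\label{varpsi}
\Var_p(\Psi;I)\le C\big(1+\Var_p(\varrho;I)\big)\le C\Big[\Big(1+\frac{|I|}t\Big)^p+\Var_p(m;I)\Big].
\end{equation}

\smallskip\noindent{\bf Step 3.} \emph{Proof of \eqref{frac}.}
Let $e\doteq\|f(x,\cdot)-f(y,\cdot)\|_{C([-M,M])}$, so that $|m(x)-m(y)|\le e$. For $|w|\le M$ we have $|\psi(x,w)-\psi(y,w)|\le4e$. This is clear unless the two values have opposite signs. In that case $w$ lies between $\theta(x)$ and $\theta(y)$, so $|\psi(x,w)|\le f(x,\theta(y))-m(x)\le2e$, and likewise $|\psi(y,w)|\le2e$. By \eqref{psi}, for $x,y\in G$,
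\[c\,|u(x,t)-u(y,t)|^{d+1}\le|\psi(y,u(x,t))-\Psi(y)|\le4e+|\Psi(x)-\Psi(y)|.\]
Raising to the power $p$, summing, and using \eqref{varpsi}, we obtain \eqref{frac}.

\smallskip\noindent{\bf Step 4.} \emph{Proof of Theorem~\ref{T4}(i).}
If $\bar u_n\to\bar u$ weakly$^*$, then $U_n\to U$ locally uniformly, because characteristics have bounded speed. So $u_n(\cdot,T)\to u(\cdot,T)$ weakly$^*$. Passing to the limit in \eqref{semi}, we see that $q_n(x,T)\to-U_t(x,T)$ whenever this derivative exists. By \eqref{ident}, $f(x,u_n(x,T))\to f(x,u(x,T))$ for a.e. $x$. Integrating \eqref{conv} gives the strong convergence. The compactness of $\mathcal A(T)$ follows from the weak$^*$ compactness of $\{|\bar u|\le K\}$.

\smallskip\noindent{\bf Step 5.} \emph{Proof of Theorem~\ref{T4}(ii).}
By \eqref{varpsi}, the functions $\Psi$ associated with $\mathcal A(T)$ satisfy $|\Psi|\le C$ and $\Var_p(\Psi;I)\le C'$. We cover them by a standard argument (cf. \cite{CDN}). Divide $I$ into $n$ equal intervals, and let $\eta\doteq n^{-1/p}$. On the $i$-th interval, replace $\Psi$ by a constant $k_i\eta$, with $k_i\in\mathbb Z$, within $\eta$ of one of its values on $G$. By H\"older's inequality the ${\bf L}^1$ error is at most $C'\eta$, and
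\[|k_1|+\sum_i|k_{i+1}-k_i|\le C'n.\]
There are at most $e^{C'n}$ such sequences. By \eqref{psi} and Jensen's inequality, two profiles with the same sequence are at ${\bf L}^1(I)$ distance at most $C'\eta^{1/(d+1)}=C'n^{-1/r}$. It remains to take $n=\lceil(C'/\varepsilon)^r\rceil$.

\smallskip\noindent{\bf Step 6.} \emph{Optimality.}
Let $J_j\subset[0,1]$ be disjoint open intervals of lengths $\ell_j$. Put $\Delta(x)\doteq\dist(x,\R\setminus\bigcup_jJ_j)$, and take the model flux with $m=-\Delta^{1/p}$. For every choice of signs $\sigma_j\in\{-1,1\}$, the function
\[k_\sigma\doteq\sigma_j\,\Delta^{1/r}\ \text{ on }J_j,\qquad k_\sigma\doteq0\ \text{ elsewhere},\]
is a steady state of level $0$ on $\R$, with $|k_\sigma|\le1$. By Theorem~\ref{T0}(iii), $\Sg_tk_\sigma=k_\sigma$ for all $t$. Choose
\begin{equation}\label{ell}
\ell_j=\frac{c}{j\log^2(j+1)},\qquad\text{with }\sum_j\ell_j=1.
\end{equation}
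The continuous function $k_\sigma$ has $\Var_{r'}(k_\sigma;[0,1])\ge\sum_j(\ell_j/2)^{r'/r}=\infty$ for $r'<r$. This completes the proof of Theorem~\ref{T3}.

Suppose now that $N$ of the intervals have length at least $\ell$. By the Gilbert--Varshamov bound, there are at least $e^{N/8}$ sign patterns on them, any two of which differ in at least $N/4$ places. The corresponding $k_\sigma\in\mathcal A(T)$ are at mutual distance at least $cN\ell^{1+1/r}$. Thus
\[H_\varepsilon(\mathcal A(T))\ge cN\qquad\text{whenever}\quad cN\ell^{1+1/r}>2\varepsilon .\]
With $N$ intervals of length $1/N$, we can take $N$ of order $\varepsilon^{-r}$. With the lengths \eqref{ell} and $\ell=\ell_N$, we can take $N$ of order $\varepsilon^{-r}|\log\varepsilon|^{-2r-2}$. This proves Theorem~\ref{T4}(iii).\qed

\section{Some applications to heterogeneous roads and oscillating media}

{\bf Traffic flow with many bottlenecks.}
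On a road with speed limit $w(x)$ and jam density $R(x)$, the LWR model reads
\[\rho_t+\Big(w(x)\,\rho\,\big(1-\rho/R(x)\big)\Big)_x=0 .\]
Let $w,R$ be Borel functions, bounded and bounded away from zero, and set $u=-\rho$. Then H1) and H2) hold with $d=1$, and $-m=wR/4$ is the capacity of the road. Hypothesis H3) says that the capacity is lower semicontinuous. Lowering it at an isolated point imposes a flux constraint, like the toll gate of \cite{CG}.

By Theorem~\ref{T1}, the variation of the traffic flow on a stretch $I$ is at most $C(1+|I|/t)$, whatever the number of bottlenecks. If the capacity has bounded variation, Theorem~\ref{T4} shows that, on a given road, $O(\varepsilon^{-2})$ bits describe the density at time $T$ with accuracy $\varepsilon$ in ${\bf L}^1(I)$. No regularity of $w$ or $R$ separately is needed.

\smallskip
{\bf Rapidly oscillating and periodic media.}
The fluxes $f(x/\delta,u)$, $\delta>0$, satisfy H1)--H3) with the same constants. Let $u^\delta$ be the corresponding solutions, with arbitrary uniformly bounded initial data. By \eqref{BV} and Helly's theorem, the functions $f(\cdot/\delta,u^\delta(\cdot,t))$ are relatively compact in ${\bf L}^1_{loc}(\R)$ for every $t>0$. This needs neither periodicity nor well-prepared data.

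Finally, let $f$ and $\bar u$ be periodic in $x$, with period $\ell$. Apply \eqref{BV} on $n$ periods, divide by $n$, and let $n\to\infty$. We obtain
\[\Var_1\big(f(\cdot,u(\cdot,t));[0,\ell]\big)\le C\ell/t .\]
So the variation of the flux decays like $1/t$, with a constant independent of the structure of the medium.

\end{document}
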